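\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otter}{{\sf Otter}\xspace}
\newcommand{\name}{{\sf QuoteClinch}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Menu}{\mathsf{Menu}}

\title{MEV-Resilient Automated Market Making\\ for All Normal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \otter mechanism of Shi, Zhang, Chung, and Li is a two-asset batch automated market maker (AMM) in which neither a user nor a block builder gains by misreporting, reordering, or creating fake identities. Its outcome is Pareto optimal for eligible orders. It accepts one kind of order: a limit price together with a cap on the token spent.

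We give a mechanism with the same incentive guarantees for all convex preferences under which both tokens are normal goods. It is weakly Pareto optimal on this entire domain. It keeps \otter's full Pareto guarantee for orders with an arbitrary concave valuation of the token received and a private budget, a class that includes exact-output orders. On \otter's own domain, every user does at least as well as under \otter, and the gain can be an unbounded factor.

We also show that three natural strengthenings are false. Normality cannot be dropped. Full Pareto optimality cannot be extended to all normal preferences. Finally, no smooth, strictly curved pool with three or more assets admits a truthful mechanism that is efficient for eligible orders, even with randomization and surplus redistribution.
\end{abstract}

\section{Introduction}

The builder of a block sees pending trades before they execute, decides their order, and can add trades of its own. The profit available from this position is known as miner extractable value (MEV). Automated market makers are especially exposed. An AMM holds a pool of two tokens $X$ and $Y$ and prices trades along a fixed curve, so a builder can move the price against a user and then undo its own trade at a profit.

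Shi, Zhang, Chung, and Li~\cite{otter} showed that this incentive can be removed without giving up efficiency. They assume that the builder cannot censor orders and that block space is ample. They also allow the mechanism to \emph{burn} surplus tokens, that is, to redistribute them outside the batch. Under these conditions their mechanism, \otter, makes honest behavior dominant for users and builders. It is also Pareto optimal for \emph{eligible} orders, meaning those willing to trade at the initial spot price.

\otter depends on the form of its orders. Each user has a constant exchange rate and a cap on the token it spends. All users on one side therefore have utilities that are quasilinear in the token they receive, and a VCG auction applies. This structure disappears as soon as the batch also contains an exact-output order, such as ``buy at most 10 units of $X$.'' The cap on $X$ destroys quasilinearity in $X$, while the other users' budgets destroy it in $Y$. The same difficulty arises for a budgeted user with decreasing marginal value, and for a user rebalancing a portfolio.

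\subsection{Our Results and Contributions}

We construct a deterministic mechanism, \name, that needs no common numeraire. It makes the same assumptions as \otter about the consensus layer and the pricing curve.

\begin{enumerate}[leftmargin=6mm,itemsep=2pt]
\item {\bf MEV resilience for all normal preferences.}
A user may report any convex preference over net trades for which both tokens are normal goods. Income effects, caps on either token, and willingness to trade in both directions are all allowed.

\item {\bf Pareto optimality.}
No group of users can improve its outcome by continuing to trade in eligible directions, with each other or with the pool. We call this \emph{weak Pareto optimality}. For \emph{schedule orders}, which have a concave valuation of the token received and a budget in the token spent, the guarantee also covers reversing executed trades. We call this \emph{Pareto optimality}. It includes the guarantee of~\cite{otter}.

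\item {\bf Higher utility for users.}
On every batch that \otter accepts, each user is at least as well off under \name.
\end{enumerate}

\begin{theorem}[MEV-resilient AMM for normal preferences]
For every two-asset pricing curve, there is an individually rational and feasible mechanism on all normal preferences that is truthful, sybil-proof, strategy-proof for a builder with or without intrinsic demand, and weakly Pareto optimal. It is Pareto optimal on schedule orders. On the orders of~\cite{otter}, it gives every user at least the utility that \otter does.
\end{theorem}

The formal statements are Theorems~\ref{thm:main} and~\ref{thm:compare}. The mechanism has two versions, and the theorem holds for both. On \otter's orders and a strictly concave curve, the first version leaves the pool in the same state as \otter. For limit orders on a constant-product pool, it takes $O(n\log n)$ operations and $O(n)$ one-dimensional root computations. The second version can help small users substantially. If $n$ market orders of size one meet a constant-product pool with unit reserves, \otter pays them $1/(n+1)$ in total. The second version pays at least $n/(1+\sqrt n)^2$, which tends to the pool's entire reserve.

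\paragraph{Quoting before clinching.}
With income effects, a user's demand at a given marginal price depends on what it has already paid. Its payment depends on the other reports, and this gives the other users a way to manipulate its demand. We instead measure demand at a hypothetical payment, called a \emph{quote}, which is read off the pricing curve. These demands determine a reference trade and a menu for every user. Normality implies that the user's best menu point takes no more $X$, and pays no less $Y$, than its reference trade. The choices of all users are therefore jointly feasible.

Surplus can arise in either token. The accounting condition of~\cite[Appendix~A]{otter} permits this, although \otter itself burns only the output token. Remark~\ref{rem:burn} describes what remains true if only the output token may be burnt.

\paragraph{Necessity of the remaining restrictions.}
Ideally one would have full Pareto optimality for all convex preferences and any number of assets. Each of the three extensions fails on its own.

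\begin{theorem}[Limits of the construction]
Suppose that individual rationality and feasibility are required and that burning is allowed.
\begin{enumerate}[label=(\alph*),leftmargin=8mm,itemsep=1pt]
\item For every curve, adding one suitable convex preference to \otter's orders rules out all deterministic anonymous mechanisms that are strategy-proof for a builder-as-user and weakly Pareto optimal.
\item For every differentiable, strictly concave curve, adding one suitable normal preference to the schedule orders rules out all deterministic mechanisms that are truthful and Pareto optimal.
\item For every smooth, strictly curved pool with at least three assets, no mechanism, even a randomized one, is truthful and weakly Pareto optimal for limit orders.
\end{enumerate}
\end{theorem}

These are Theorems~\ref{thm:normal}, \ref{thm:reversal}, and~\ref{thm:three}. The restriction to eligible orders was already shown to be necessary in~\cite[Appendix~A]{otter}.

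\subsection{Comparison with Existing Approaches}

\paragraph{Surplus redistribution.}
The closest work is~\cite{otter}. From it we take the model, the use of burning, the augmented curve, and the plan of handling opposite-direction sybils through a curve-shift lemma. Our auction and its analysis replace their VCG auction.

\paragraph{Exact settlement.}
Chan, Wu, and Shi~\cite{cws} introduced this line of AMM mechanism design, including the matching of opposite orders at the spot price. Their incentive guarantee assumes fair sequencing. Li, Shi, and Zhang~\cite{trilemma} proved a trilemma among incentive compatibility, weak local efficiency, and uniform pricing.

Two papers written after \otter examine what can be done without burning. Zhang et al.~\cite{tight} show that no deterministic anonymous mechanism is then both incentive compatible and weakly locally efficient when the builder controls the ordering. They also give mechanisms for three restricted strategy spaces. Zhang et al.~\cite{clinch} obtain weak Pareto optimality by adaptive clinching, provided that users cannot overreport their budgets. We borrow that term from them. Both papers treat linear values with a cap on the token spent. We allow burning, and impose neither this form of preference nor any restriction on misreports.

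\subsection{Additional Related Work}

Truthfulness and classical Pareto efficiency are incompatible in multi-unit auctions with private budgets~\cite{dln}, with public budgets and decreasing marginal values~\cite{gmp}, and with multidimensional normal preferences~\cite{baisa}. Our theorem does not conflict with these results. As in~\cite{otter}, burnt tokens have left the market and cannot fund a Pareto improvement.

Our payments use Ausubel's clinching formula~\cite{ausubel}, applied to quoted demands. The reference allocation of our first version is the proportional solution of Roemer and Silvestre~\cite{rs}. The menu viewpoint on sybil-proofness follows Yokoo~\cite{yokoo}. Sakurai et al.~\cite{sakurai} give sybil-proof auctions for indivisible goods and non-quasilinear bidders, without a Pareto guarantee. Serial cost sharing~\cite{serial} handles all convex preferences, but assumes a fixed set of identities.

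\section{Model}

A \emph{trade} is a pair $b=(x,y)$, where $x$ is the net amount of $X$ received and $y$ is the net amount of $Y$ paid. It is a \emph{purchase} if $x,y\ge0$ and a \emph{sale} if $x,y\le0$. We write $b\le b'$ for the coordinatewise order. We say that $b$ \emph{dominates} $b'$ if $x\ge x'$ and $y\le y'$. Prices are in units of $Y$ per unit of $X$. Exchanging the tokens sends $(x,y)$ to $(-y,-x)$, and we call the result the \emph{mirror image}. We write $t_+=\max\{t,0\}$.

\subsection{The Pricing Curve}

As in~\cite{otter}, the pool pays $F(K)$ units of $X$ for a net input of $K$ units of $Y$. The function $F:(-\widehat y,\infty)\to(-\infty,x_0)$ is continuous, strictly increasing, and concave, where $\widehat y$ and $x_0$ are finite and positive. It satisfies $F(0)=0$, has a positive derivative at $0$, and tends to $-\infty$ at $-\widehat y$. We choose units so that the spot price is $F'(0)=1$. On $[0,\infty)$, the mirror curve $x\mapsto-F^{-1}(-x)$ is also bounded, strictly increasing, and concave, with initial slope $1$.

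\subsection{Strategy Space and Utility}

A \emph{type} consists of holdings $r,q\ge0$ of $X$ and $Y$, and a utility function $U$ on
\[
\Omega=\{(x,y):x\ge-r,\ y\le q\}.
\]
We require that $U$ be continuous and quasiconcave, that $U(0,0)=0$, and that $U(x,y)>U(x',y')$ whenever $x>x'$ and $y<y'$. Outside $\Omega$ we set $U=-\infty$. By continuity, a trade is at least as good as every trade it dominates.

The type is \emph{normal} if, for all $b\le b'$ in $\Omega$ and all $d\in\R_{>0}^2$ with $b'+d\in\Omega$,
\begin{equation}\tag{N}\label{eq:N}
\begin{aligned}
U(b'+d)\ge U(b')&\ \Longrightarrow\ U(b+d)\ge U(b),\\
U(b'+d)> U(b')&\ \Longrightarrow\ U(b+d)> U(b).
\end{aligned}
\end{equation}
In words, holding more $X$ and less $Y$ never makes a further purchase more attractive. This is the usual normal-goods condition on the marginal rate of substitution, stated without derivatives. Taking contrapositives shows that it is preserved by mirroring.

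Every type of the form $U=f(x)-g(y)$, with $f$ concave and $g$ convex, is normal, since $U(b+d)-U(b)$ is then nonincreasing in $b$. We name three special cases. Each has $r=0$ and is called a sell-$Y$ order, and its mirror image is a sell-$X$ order of the same kind.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item A \emph{schedule order} has $U=f(x)-vy$, with $f$ concave and $v\ge0$.
\item A \emph{limit order} has $U=\min\{x,\bar r\}-vy$, with ask $v$ and output cap $\bar r\le\infty$. If $\bar r$ is finite, we require $v>0$.
\item An \emph{exact-input order} $(v,q)$ is a limit order with $\bar r=\infty$. These are the orders of~\cite{otter}.
\end{itemize}
The utility function in~\cite{otter} agrees with ours on $\Omega$ and is negative outside it. Truthful utility is nonnegative, so our incentive guarantees imply theirs.

A strategic user may submit any finite collection of reports and evaluates the sum of their trades. A builder may also reorder the batch, but cannot censor it and receives no fee. A \emph{builder-as-user} is a builder that has a type. A builder without intrinsic demand has $r=q=0$.

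\subsection{Desired Properties}

A mechanism assigns a trade $b_i=(x_i,y_i)$ to every report and chooses a pool input $K$.
\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=2pt]
\item {\bf Well-formedness and individual rationality.} Each $b_i$ is a purchase or a sale, and $U_i(b_i)\ge0$. A report with $r=0$ gets a purchase, and one with $q=0$ gets a sale.
\item {\bf Feasibility.} We have $\sum_i y_i\ge K$ and $\sum_i x_i\le F(K)$. The differences are burnt.
\item {\bf User incentive compatibility (UIC) and strategy-proofness for a builder-as-user.} Whatever the other reports are, no available strategy gives higher utility than one truthful report and the prescribed ordering.
\item {\bf Pareto optimality.} An additional purchase or sale by user $i$ is a \emph{reversal} if $b_i\ne0$ has the opposite direction, and a \emph{continuation} otherwise. A continuation is \emph{eligible} if the user would accept some additional trade in that direction at the spot price. That is, $U_i(b_i+\delta(1,1))\ge U_i(b_i)$ for some $\delta\ne0$ of the corresponding sign.

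A truthful outcome is \emph{weakly Pareto optimal} if no group of users can obtain a Pareto improvement through eligible continuations with each other and the pool. It is \emph{Pareto optimal} if this remains true when reversals are allowed as well.
\end{enumerate}

\subsection{Basic Facts}

Fix a normal type. Its \emph{spot interval} $[\ell,h]$ is the set of maximizers of $e\mapsto U(e,e)$ on $[-r,q]$. Let $b=(x,y)\in\Omega$ have $x\ge0$, and let $p>0$. The user \emph{wants more} at $(b,p)$ if $U(b+\delta(1,p))>U(b)$ for some $\delta>0$. It \emph{wants less} if this holds for some $\delta\in[-x,0)$. By quasiconcavity, it cannot want both.

\begin{fact}\label{fact:basic}
Let $b\le b'$ be points of $\Omega$ with nonnegative first coordinates.
\begin{enumerate}[label=(\alph*),leftmargin=8mm,itemsep=1pt]
\item If the user wants more at $(b',p')$ and $p\le p'$, then it wants more at $(b,p)$. The improving step can be taken arbitrarily short.
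\item If it wants less at $(b,p)$, then it wants less at $(b',p)$.
\item If it does not want less at $(b',p')$, if $p<p'$, and if $b<b'$ in both coordinates, then it wants more at $(b,p)$.
\item The function $U(e,e)$ is strictly increasing on $[-r,\ell]$ and strictly decreasing on $[h,q]$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), cut an improving step from $b'$ into equal pieces. Some piece is a strict improvement. By~\eqref{eq:N} it is also one when taken from $b$, and lowering its price does no harm. Part (b) is the contrapositive of the first line of~\eqref{eq:N}.

For (c), take $d=\delta(1,p')$ with $\delta>0$ so small that $b\le b'-d$. Since $U(b')\ge U(b'-d)$, normality gives $U(b+d)\ge U(b)$. For $\delta<\delta'<\delta p'/p$, the trade $b+\delta'(1,p)$ is strictly better than $b+d$.

For (d), let $e<e'\le\ell$. The spot step of length $e'-e$ that ends at $\ell$ is a strict improvement. By~\eqref{eq:N}, so is the step from $e$ to $e'$. The other half is the mirror image.
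\end{proof}

\section{Warmup: A One-Sided Auction}\label{sec:one}

Let $B$ be a finite set of normal types with $\ell_i\ge0$, whom we call \emph{buyers}. In addition to the pool, $M\ge0$ units of $X$ are available at the spot price, and $\sum_{i\in B}\ell_i>M$. The cost of obtaining $z$ units of $X$ is
\[
c(z)=\begin{cases}z,&z\le M,\\ M+F^{-1}(z-M),&M\le z<\bar z:=M+\sup F.\end{cases}
\]
Negative $z$ are allowed in this formula. The function $c$ is convex, has derivative $1$ at $M$, and tends to infinity at $\bar z$. For $p\ge1$, let $z(p)\ge M$ be the largest maximizer of $pz-c(z)$. Comparing slopes gives
\begin{equation}\label{eq:layer}
c(z)=z+\int_1^\infty(z-z(p))_+\,dp.
\end{equation}
A \emph{state} is a pair $(z,p)$ in which $M\le z<\bar z$ and $p$ is a subgradient of $c$ at $z$. The states form a connected curve starting at $(M,1)$.

\subsection{Quotes, Demands, and Menus}

A quote $\kappa(x,z)$ is a hypothetical payment for $x\ge0$ units when $z\ge M$ units are bought in total. The mechanism uses one of the following two, fixed in advance:
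\[
\kappa^{\rm avg}(x,z)=x\,\frac{c(z)}z,
\qquad
\kappa^{\rm last}(x,z)=c(z)-c(z-x).
\]
Here $c(0)/0$ is read as $1$. The first quote charges the average price, and the second charges for the last $x$ units. Both are continuous, strictly increasing in $x$, and nondecreasing in $z$. Both satisfy $\kappa(0,z)=0$ and $\kappa(x,M)=x$. By convexity,
\begin{equation}\label{eq:quote}
x\,\frac{c(z)}z\le\kappa(x,z)\le c(z)-c(z-x)\qquad(0\le x\le z).
\end{equation}

Let $J_i(z,p)$ be the set of $x\ge0$ such that the \emph{quoted trade} $(x,\kappa(x,z))$ is within user $i$'s budget, and at this trade the user wants neither more nor less at price $p$. The user's \emph{quoted demand} is $D_i(z,p)=\min J_i(z,p)$.

\begin{lemma}[Quoted demand]\label{lem:demand}
For every normal type and every $p\ge1$, the set $J_i(z,p)$ is a nonempty compact interval, and $J_i$ has a closed graph. The user wants more at the quoted trade of size $x$ exactly when $x<D_i(z,p)$. Raising $p$, or raising the quote pointwise, cannot increase $D_i$. Moreover, $D_i(z,p)\le D_i(M,1)=(\ell_i)_+$.
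\end{lemma}

\begin{proof}
The sizes within budget form an interval $[0,\bar x]$. By Fact~\ref{fact:basic}(a,b), the sizes at which the user wants more form an initial segment, and those at which it wants less form a final segment. The segments are disjoint. The first excludes $\bar x$ and the second excludes $0$.

Both conditions persist under small changes of $(x,z,p)$ that keep the quoted trade within budget. To see this, shorten the improving step slightly, so that its endpoint has $y<q_i$ in the first case and $x>0$ in the second, and use continuity. Both segments are thus relatively open. This proves the first two sentences of the lemma.

Monotonicity of $D_i$ now follows from Fact~\ref{fact:basic}(a). The value at $(M,1)$ follows from Fact~\ref{fact:basic}(d).
\end{proof}

A \emph{clearing point} is a state $(z^*,p^*)$ together with amounts $x_i^*\in J_i(z^*,p^*)$ that sum to $z^*$. We set $y_i^*=\kappa(x_i^*,z^*)$ and call $b_i^*=(x_i^*,y_i^*)$ the \emph{reference trade} of buyer $i$.

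\begin{lemma}\label{lem:exist}
A clearing point exists.
\end{lemma}

\begin{proof}
Consider the set of states with $\sum_i\min J_i>z$ and the set with $\sum_i\max J_i<z$. They are disjoint. They are relatively open because each $J_i$ is bounded and has a closed graph. The first set contains $(M,1)$. The second contains all states with $z$ close to $\bar z$: there $c(z)/z\to\infty$, so by~\eqref{eq:quote} the affordable sizes tend to zero. By connectedness some state lies in neither set. At that state, $z$ belongs to the interval $\sum_iJ_i$.
\end{proof}

For a set $O$ of reports, define the residual supply and the associated payment function by
\begin{equation}\label{eq:menu}
R_O(p)=\Big(z(p)-\sum_{j\in O}D_j(z(p),p)\Big)_+,
\qquad
T_O(x)=x+\int_1^\infty(x-R_O(p))_+\,dp.
\end{equation}
The function $R_O$ is nondecreasing. The function $T_O$, which may be infinite, charges for each unit the first price at which $O$ leaves that unit available. We add a superscript $M$ when needed.

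\begin{mdframed}
\begin{algo}[One-sided auction]\label{alg:one}\leavevmode
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item \emph{Clear.} Choose a clearing point.
\item \emph{Form menus.} For each buyer $i$, let $T_i=T_{B\setminus\{i\}}$, and let $x_i^\circ\in[0,x_i^*]$ solve $T_i(x_i^\circ)=y_i^*$.
\item \emph{Choose.} Let $x_i$ be the largest maximizer of $U_i(x,T_i(x))$ on $[x_i^\circ,x_i^*]$. Give buyer $i$ the trade $b_i=(x_i,T_i(x_i))$.
\item \emph{Settle.} Pay $c(z^*)$ units of $Y$ for $z^*$ units of $X$, and burn what remains after serving the buyers.
\end{enumerate}
\end{algo}
\end{mdframed}

\subsection{Proofs for the One-Sided Auction}

We first locate the menus relative to the clearing point.

\begin{lemma}\label{lem:locate}
For every buyer $i$:
\begin{enumerate}[label=(\alph*),leftmargin=8mm,itemsep=1pt]
\item $D_i(z(p),p)\le x_i^*$ for $p\ge p^*$, and $D_i(z(p),p)\ge x_i^*$ for $1\le p<p^*$;
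\item the slopes of $T_i$ lie in $[1,p^*]$ on $[0,x_i^*]$, and are at least $p^*$ beyond $x_i^*$;
\item $T_i(x_i^*)\ge y_i^*$;
\item $x_i^*\le h_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p\ge p^*$, then $z(p)\ge z^*$, and Lemma~\ref{lem:demand} applies. If $p<p^*$, then $z(p)\le z^*$. The quoted trade of any size $x<x_i^*$ is then smaller than $b_i^*$ in both coordinates. By Fact~\ref{fact:basic}(c), the user wants more there at price $p$.

(b) Sum (a) over the other buyers and use $\sum_jx_j^*=z^*$. With $R_i=R_{B\setminus\{i\}}$, we get
\begin{equation}\label{eq:residual}
R_i(p)\ge x_i^*\quad(p\ge p^*),
\qquad
R_i(p)\le\big(x_i^*-(z^*-z(p))\big)_+\le x_i^*\quad(p<p^*).
\end{equation}
The slope bounds follow from~\eqref{eq:menu}.

(c) By~\eqref{eq:residual}, \eqref{eq:layer}, and~\eqref{eq:quote},
\[
T_i(x_i^*)\ge x_i^*+\int_1^{p^*}\min\{x_i^*,z^*-z(p)\}\,dp
=c(z^*)-c(z^*-x_i^*)\ge y_i^*.
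\]

(d) Suppose that $\delta=x_i^*-h_i>0$. The user does not want less at $(b_i^*,p^*)$, so
\[
U_i(b_i^*)\ge U_i(b_i^*-\delta(1,p^*))\ge U_i(b_i^*-\delta(1,1)).
\]
Since $b_i^*-\delta(1,1)\ge(h_i,h_i)$, normality gives $U_i(x_i^*,x_i^*)\ge U_i(h_i,h_i)$. This contradicts the definition of $h_i$.
\end{proof}

Parts (b) and (c) show that $x_i^\circ$ exists. It is affordable because $y_i^*\le q_i$, so Step~3 is well defined. The next lemma is the key point: restricting the buyer to $[x_i^\circ,x_i^*]$ costs it nothing.

\begin{lemma}[Choice lemma]\label{lem:choice}
The trade $b_i$ maximizes $U_i(x,T_i(x))$ over all $x\ge0$. It satisfies $x_i\le x_i^*$ and $y_i\ge y_i^*$. Buyer $i$ does not want more at $(b_i,p^*)$.
\end{lemma}

\begin{proof}
We omit the index $i$. The two inequalities hold by construction.

Let $x>x^*$ be affordable. The point $(x^*,T(x^*))$ is coordinatewise at least $b^*$. By Fact~\ref{fact:basic}(a), the user does not want more there at price $p^*$. Moving from $x^*$ to $x$ costs at least $p^*$ per unit, so $x$ is no better than $x^*$.

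Let $x<x^\circ$, and put $d=(d_1,d_2)=(x^\circ-x,\ y^*-T(x))$. Then $0<d_1\le x^*$ and $0<d_2\le p^*d_1$. Since the user does not want less at $(b^*,p^*)$,
\[
U(b^*)\ge U(b^*-d_1(1,p^*))\ge U(b^*-d).
\]
Also $b^*-d=(x+x^*-x^\circ,T(x))\ge(x,T(x))$. By normality, the step $d$ does no harm when taken from $(x,T(x))$. Hence $x$ is no better than $x^\circ$, and optimality follows.

If the chosen size is $x^*$, we have already seen that the user does not want more. Otherwise, every sufficiently short step at price $p^*$ ends at a trade dominated by a menu point, and so is not an improvement. Fact~\ref{fact:basic}(a) then excludes longer steps as well.
\end{proof}

Next we show that several identities together pay at least what one identity would pay.

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $I\subseteq B$, let $O=B\setminus I$, and let $(x,y)=\sum_{i\in I}b_i$. Then $y\ge T_O(x)$.
\end{lemma}

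\begin{proof}
By~\eqref{eq:menu}, it suffices to prove for every $p\ge1$ that
\[
\sum_{i\in I}(x_i-R_i(p))_+\ge g:=(x-R_O(p))_+.
\]
For $p\ge p^*$, Lemma~\ref{lem:locate}(a) gives $R_O(p)\ge\sum_{i\in I}x_i^*\ge x$, so $g=0$.

For $p<p^*$, it gives $D_j(z(p),p)\ge x_j^*\ge x_j$ for all $j\in I$. Hence $R_i(p)\le(R_O(p)-x+x_i)_+$, which implies $(x_i-R_i(p))_+\ge\min\{x_i,g\}$. The sum of these terms is at least $\min\{x,g\}=g$.
\end{proof}

\subsection{Efficient Implementation}

For general types, the running time depends on how preferences are represented. For limit orders we have the following bound.

\begin{lemma}\label{lem:time}
Consider $n$ limit orders, a constant-product pool, and the average quote. Algorithm~\ref{alg:one} can be run with $O(n\log n)$ arithmetic operations, comparisons, and evaluations of elementary functions, together with $O(n)$ root computations for explicit monotone functions of one variable.
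\end{lemma}

\begin{proof}
In our units both reserves equal $x_0$. Then $z(p)=M+x_0(1-p^{-1/2})$ and $c(z(p))=M+x_0(p^{1/2}-1)$. The functions $z(p)$ and $\lambda(p)=z(p)/c(z(p))$ are rational in $\sqrt p$, so they have elementary antiderivatives. The quoted demand of order $j$ is
\[
\min\{\bar r_j,\ q_j\lambda(p)\}\cdot\one\{v_jp<1\},
\]
which has at most two breakpoints. Sort all breakpoints. Between consecutive ones, total demand has the form $\alpha+\beta\lambda(p)$. One sweep computes these coefficients and the integral of supply minus demand up to each breakpoint. A binary search and at most one root computation give a clearing point.

If $x_i^*>0$, then $v_ip^*\le1$ and $x_i^*\le\bar r_i$. Utility is therefore nondecreasing along the affordable part of the menu up to $x_i^*$, and $x_i=\min\{x_i^*,T_i^{-1}(q_i)\}$. When $R_i$ crosses $x$ at price $p$, we have $T_i(x)=px-\int_1^pR_i$. Once we know where $R_i$ becomes positive, this integral is obtained from the stored ones by adding back order $i$'s own demand. Each order thus needs a constant number of binary searches and root computations.
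\end{proof}

\section{The Full Two-Sided Mechanism}

A general type has no declared direction, so we use its spot interval to assign one. As in \otter, the smaller side trades at the spot price and the larger side enters the auction.

\begin{mdframed}
\begin{algo}[\name]\leavevmode
\begin{enumerate}[leftmargin=6mm,itemsep=2pt]
\item If $\sum_j\ell_j\le0\le\sum_jh_j$, the batch is \emph{balanced}. Choose $e_j\in[\ell_j,h_j]$ with sum zero, give report $j$ the trade $(e_j,e_j)$, and leave the pool unchanged.
\item If $\sum_j\ell_j>0$, the batch is \emph{sell-$Y$ dominated}. Each report with $\ell_j<0$ is a \emph{seller} and gets $(\ell_j,\ell_j)$. Run Algorithm~\ref{alg:one} on the remaining reports with $M=\sum_j(-\ell_j)_+$. The pool input is $K=c(z^*)-M$.
\item If $\sum_jh_j<0$, the batch is \emph{sell-$X$ dominated}. Apply the mirror image of Step~2.
\end{enumerate}
All choices are made by a fixed rule that ignores the ordering of the block.
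\end{algo}
\end{mdframed}

\begin{theorem}[Main theorem]\label{thm:main}
For every pricing curve and either quote, \name is well-formed, individually rational, feasible, UIC, strategy-proof for a builder-as-user, and weakly Pareto optimal on the domain of all normal types. It is Pareto optimal on every batch of schedule orders.
\end{theorem}

\section{Proofs for the Two-Sided Mechanism}

By symmetry, it suffices to consider balanced and sell-$Y$ dominated batches.

\subsection{Well-Formedness, Individual Rationality, and Feasibility}

In a balanced batch, every user gets its best spot trade and the trades sum to zero. In a sell-$Y$ dominated batch, sellers get their best spot trade. Buyers get the best point of a menu of purchases that contains $(0,0)$. This gives well-formedness and individual rationality.

By Lemma~\ref{lem:choice} and~\eqref{eq:quote},
\begin{equation}\label{eq:feasible}
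\sum_{i\in B}x_i\le z^*=M+F(K),
\qquad
\sum_{i\in B}y_i\ge\sum_{i\in B}y_i^*\ge c(z^*)=M+K.
\end{equation}
The sellers' trades sum to $(-M,-M)$, so the outcome is feasible.

\subsection{Pareto Optimality}

Call $p^*$ the \emph{closing price}, with $p^*=1$ in a balanced batch. We claim that no user gains from an eligible continuation at price $p^*$, and that no schedule order gains from a reversal at price $p^*$.

This is immediate in a balanced batch. In a sell-$Y$ dominated batch, the cases are as follows.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item A seller has its best spot trade, so it does not gain by buying at $p^*\ge1$. A further sale is ineligible by Fact~\ref{fact:basic}(d).
\item A buyer does not gain by buying, by Lemma~\ref{lem:choice}. If $b_i=0$, a sale is ineligible by Fact~\ref{fact:basic}(d). Otherwise a sale is a reversal.
\item Let a buyer with $x_i>0$ be a schedule order $f(x)-vy$. It does not want less at $(b_i^*,p^*)$, and $x_i\le x_i^*$. For $0<\delta\le x_i$, concavity gives
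\[
f(x_i)-f(x_i-\delta)\ge f(x_i^*)-f(x_i^*-\delta)\ge vp^*\delta.
\]
Thus it does not gain from a reversal.
\end{itemize}

Now suppose that a group makes permitted additional trades $(\delta_i,\eta_i)$ and that none of its members is worse off. If $\eta_i>p^*\delta_i$, choose $\delta'$ strictly between $\delta_i$ and $\eta_i/p^*$. The trade $\delta'(1,p^*)$ has the same direction and is strictly better, contradicting the claim. Hence $\eta_i\le p^*\delta_i$ for every member. By the claim, the inequality is strict for a member who gains.

On the other hand, $1/p^*$ is a supergradient of $F$ at $K$. The group's net trade with the pool must therefore satisfy $\sum_i\eta_i\ge p^*\sum_i\delta_i$. So no member gains.

An eligible exact-input order cannot gain in either direction at price $p^*$, because a direction not covered by the claim is blocked by its holdings. The same argument therefore gives both clauses of Pareto optimality for eligible bids as defined in~\cite{otter}.

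\begin{remark}[Burning only the output token]\label{rem:burn}
One can sell the surplus $Y$ to the pool and burn the resulting $X$ instead. No user's trade changes, and the closing price can only rise. All incentive and utility guarantees, and weak Pareto optimality, remain valid. The guarantee about reversals may be lost.
\end{remark}

\subsection{Incentive Compatibility}

A strategic user can increase $M$ by submitting seller identities. The following analogue of the curve-shift lemma of~\cite{otter} shows that buying those units back cancels any benefit.

\begin{lemma}[Curve shift]\label{lem:shift}
For all $x,\alpha\ge0$, we have $T_O^{M+\alpha}(x+\alpha)\ge T_O^M(x)+\alpha$.
\end{lemma}

\begin{proof}
We have $c^{M+\alpha}(z+\alpha)=c^M(z)+\alpha$ and $z^{M+\alpha}(p)=z^M(p)+\alpha$. This shift leaves $\kappa^{\rm last}$ unchanged. It weakly lowers $\kappa^{\rm avg}$, since $c^M(z)\ge z$. By Lemma~\ref{lem:demand}, quoted demands weakly increase. Hence $R_O^{M+\alpha}(p)\le R_O^M(p)+\alpha$, and the claim follows from~\eqref{eq:menu}.
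\end{proof}

Fix the set $O$ of all other reports, and let $M_O=\sum_{j\in O}(-\ell_j)_+$. Reports with $\ell_j\le0$ have zero quoted demand, so it does not matter whether the sum in~\eqref{eq:menu} includes them. Define $\Menu(O)$ as the union of the \emph{purchase branch}
\[
\{(x,T_O^{M_O}(x)):x\ge0,\ T_O^{M_O}(x)<\infty\}
\]
and the \emph{sale branch}, which is defined in the same way after exchanging the tokens.

Every menu point satisfies $y\ge x$. By Lemma~\ref{lem:demand},
\[
R_O^{M_O}(p)\ge M_O-\sum_{j\in O}(\ell_j)_+=-\sum_{j\in O}\ell_j.
\]
Together with its mirror image, this shows that
\begin{equation}\label{eq:flat}
(e,e)\in\Menu(O)\quad\text{whenever}\quad
-\Big(\sum_{j\in O}h_j\Big)_+\le e\le\Big(-\sum_{j\in O}\ell_j\Big)_+.
\end{equation}

\paragraph{A truthful report is at least as good as every menu point.}
Each menu point is dominated by a spot trade in the same direction. This settles the case in which the user receives its best spot trade. Otherwise, up to mirroring, the user is a buyer in a sell-$Y$ dominated batch, and $M=M_O$. By Lemma~\ref{lem:choice}, it receives the best point of the purchase branch. Since $\ell\ge0$, no spot sale is better than $(0,0)$. The same is therefore true of the sale branch.

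\paragraph{Every deviation is dominated by a menu point.}
Let the user submit an arbitrary finite set $I$ of reports. If the resulting batch is balanced, its net trade is $(e,e)$ with $e=-\sum_{j\in O}e_j$. This is a menu point by~\eqref{eq:flat}.

Otherwise, up to mirroring, the batch is sell-$Y$ dominated. Let the sellers in $I$ supply $\alpha$ units of $X$, and let the buyers in $I$ have total trade $(x,y)$. Then $M=M_O+\alpha$, and the user's net trade is $(x-\alpha,y-\alpha)$.

If $x\ge\alpha$, Lemmas~\ref{lem:merge} and~\ref{lem:shift} give
\[
y-\alpha\ge T_O^{M_O+\alpha}(x)-\alpha\ge T_O^{M_O}(x-\alpha).
\]
So a point of the purchase branch dominates the net trade.

If $x<\alpha$, put $s=(\alpha-y)_+$. Since $x\le y$, the trade $(-s,-s)$ dominates the net trade. Using $y_i\ge y_i^*\ge x_i^*$ and Lemma~\ref{lem:locate}(d), we get
\[
y\ge z^*-\sum_{j\in O\cap B}x_j^*\ge M_O+\alpha-\sum_{j\in O\cap B}h_j.
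\]
Consequently,
\[
\alpha-y\le\sum_{j\in O\cap B}h_j+\sum_{j\in O\setminus B}\ell_j\le\sum_{j\in O}h_j.
\]
By~\eqref{eq:flat}, $(-s,-s)$ is a menu point.

These two statements prove UIC. Reordering has no effect on the outcome, so they also prove strategy-proofness for a builder-as-user. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{User Utility and Social Welfare}

In this section all orders are exact-input orders. Then $M$ is the total budget of the eligible sell-$X$ orders, and $G=c^{-1}$ is the augmented curve of~\cite{otter}. We use two facts from~\cite[Sections~4 and~5.3]{otter}.

First, if the eligible sell-$Y$ budget is at least $M$, then \otter maximizes
\begin{equation}\label{eq:dsw}
G\Big(\sum_iy_i\Big)-\sum_iv_iy_i\qquad\text{subject to }0\le y_i\le q_i,
\end{equation}
where the sums run over sell-$Y$ orders. Its solution has $\sum_i y_i\ge M$, and it sends $\sum_iy_i-M$ to the pool.

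Second, in every batch, \otter gives a sell-$Y$ order $(v,q)$ utility zero if $v>1$, and otherwise utility
\begin{equation}\label{eq:otterutil}
\int_v^1\min\{q,(K_G(t)-S(t))_+\}\,dt.
\end{equation}
Here $K_G(t)=\sup\{y:G'_+(y)\ge t\}$, and $S(t)$ is the total budget of the other sell-$Y$ orders with ask at most $t$.

\begin{theorem}[Comparison with \otter]\label{thm:compare}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1pt]
\item With either quote, every user's truthful utility is at least its utility under \otter.
\item With either quote, the ratio between the two utilities is unbounded on a constant-product pool.
\item With the average quote and strictly concave $F$, the two mechanisms leave the pool in the same state. In a sell-$Y$ dominated batch, the buyers' total utility plus the burnt surplus, valued in $X$ at the closing price, equals the optimum of~\eqref{eq:dsw}.
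\end{enumerate}
\end{theorem}

\begin{proof}
(i) By symmetry and individual rationality, it suffices to consider a sell-$Y$ order with $v\le1$. Let $y(t)$ be its spending when it reports $(t,q)$, where $0<t<1$. Suppose that $y(t)<q$. Then the batch is sell-$Y$ dominated, and Lemma~\ref{lem:choice} gives $1/p^*\le t$. It follows that $c(z^*)\ge K_G(t')$ for all $t'>t$. Also, buyers with asks above $t$ have $x_j^*=0$ and spend nothing. By~\eqref{eq:feasible},
\[
y(t)\ge\min\{q,(K_G(t)-S(t))_+\}
\]
at every continuity point of the monotone function $K_G$. By UIC and the envelope formula, the utility of type $(v,q)$ is at least $\int_v^1y(t)\,dt$. This is at least~\eqref{eq:otterutil}.

(ii) Let $F(y)=y/(1+y)$, and consider only sell-$Y$ orders with ask zero.

For $\kappa^{\rm last}$, take $n$ orders with budget $1$. \otter pays each of them $F(n)-F(n-1)=1/(n(n+1))$. The identity
\[
n\big(F(\sqrt n)-F(\sqrt n-1)\big)=F(\sqrt n)
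\]
gives a clearing point with $z^*=F(\sqrt n)$, $y_i^*=1$, and $p^*=(1+\sqrt n)^2$. By Lemma~\ref{lem:locate}(b), each order's menu offers at least $(1+\sqrt n)^{-2}$ units for its budget.

For $\kappa^{\rm avg}$, let the other orders have total budget $Q$. Then $R_O(p)=(1-(1+Q)/\sqrt p)_+$ and $T_O(x)=(1+Q)^2x/(1-x)$. An order with budget $q$ therefore gets $q/(q+(1+Q)^2)$. For $q=Q^3$, this tends to $1$ as $Q\to\infty$. \otter pays $F(Q+q)-F(Q)<1/(1+Q)$.

(iii) In a balanced batch, the budget with ask strictly below $1$ on either side is at most the eligible budget on the other side. By strict concavity, neither mechanism then trades with the pool.

In a sell-$Y$ dominated batch, the average quote gives $\sum_iy_i^*=c(z^*)$. We have $y_i^*=q_i$ if $v_i<1/p^*$, and $y_i^*=0$ if $v_i>1/p^*$. Since $1/p^*$ is a supergradient of $G$ at $c(z^*)$, the vector $(y_i^*)$ maximizes~\eqref{eq:dsw}. The curve $G$ is strictly concave on $[M,\infty)$, so \otter's total is also $c(z^*)$. Hence the pool states agree.

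Finally, $y_i\ne y_i^*$ is possible only when $v_i=1/p^*$. Therefore
\[
\sum_i(x_i-v_iy_i)+\Big(z^*-\sum_ix_i\Big)+\frac1{p^*}\sum_i(y_i-y_i^*)=z^*-\sum_iv_iy_i^*,
\]
which is the optimum of~\eqref{eq:dsw}.
\end{proof}

Part (iii) values the burnt $Y$ at the closing price. The welfare criterion of~\cite{otter} treats all $Y$ beyond $M$ as sold to the pool, and we do not claim that the users' actual spending maximizes that criterion.

\section{Impossibility without Normality}

As in~\cite{otter}, a mechanism is \emph{anonymous} if its outcome depends only on the reports and their positions in the block.

\begin{theorem}\label{thm:normal}
For every pricing curve there is a type $\varphi$ with concave utility for which the following holds. No deterministic anonymous mechanism that accepts $\varphi$ and all exact-input orders is well-formed, individually rational, feasible, strategy-proof for a builder-as-user, and weakly Pareto optimal.
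\end{theorem}

The first two steps of the proof use the idea that flooding an auction with copies of a bid forces second-price behavior; compare~\cite{pan}. The type $\varphi$ then causes a contradiction because it buys more when the price rises.

\begin{proof}
Suppose that such a mechanism exists. It is UIC, since a builder can imitate any user. Fix a small $\varepsilon>0$. All constants in $O(\cdot)$ are absolute. Rescale both tokens so that $x_0=\varepsilon^2$.

Every batch below contains one sell-$X$ order with ask $1$ and budget $1$. We list only the other orders, and sums run over those. Let $L(w,q)$ be the exact-input order with ask $1/w$ and budget $q$. We write its utility as $wx-y$ and abbreviate $L(w)=L(w,3)$. Throughout, $1<w\le2$.

Feasibility, the bound $F(K)\le K$, and the seller's individual rationality give
\begin{equation}\label{eq:F1}
\sum x_i\le1+\varepsilon^2,\qquad\sum x_i\le\sum y_i.
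\end{equation}
In particular, $L(w)$ never exhausts its budget. Next,
\begin{equation}\label{eq:F2}
\text{if some $L(w,q)$ has unspent budget, then }\sum y_i\ge1.
\end{equation}
Indeed, by weak Pareto optimality this user cannot gain by trading with the seller or with the pool. So the seller has sold everything and received at least $1$, and the pool input is nonnegative.

\paragraph{Step 1: flooding.}
Against a single $L(w)$, a builder can obtain a total trade with
\begin{equation}\label{eq:flood}
1-\varepsilon^2\le y\le3,\qquad x\ge y/w.
\end{equation}
It submits at least $\varepsilon^{-2}$ copies of $L(w)$, reproduces the prescribed block, and puts the honest copy in the position that spends least. The bounds follow from~\eqref{eq:F1}, \eqref{eq:F2}, and individual rationality.

\paragraph{Step 2: a competing order excludes large discounts.}
From now on let $w=1+\varepsilon$. For $1<u<w$, let $x(u)$ and $V(u)$ be the amount received by $L(u)$ and its utility in the batch $\{L(u),L(w)\}$. By Step~1, the other user has utility at least $(1-\varepsilon^2)(w/u-1)\ge w-u-O(\varepsilon^2)$. By~\eqref{eq:F1}, the two utilities sum to at most $\varepsilon(1+\varepsilon^2)-(w-u)x(u)$. Hence
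\begin{equation}\label{eq:V}
V(u)+(w-u)x(u)\le u-1+O(\varepsilon^2).
\end{equation}
In particular, $V(1+\varepsilon^2)\le O(\varepsilon^2)$. That type can imitate $L(u)$, so $V(u)\le(u-1)x(u)+O(\varepsilon^2)$. For $u=1+\varepsilon/4$, combining this with~\eqref{eq:V} gives $V(u)\le\varepsilon/16+O(\varepsilon^2)$. By UIC, every trade with $y\le3$ that can be obtained against $L(w)$ satisfies
\begin{equation}\label{eq:nodiscount}
(1+\varepsilon/4)x-y\le\varepsilon/16+O(\varepsilon^2).
\end{equation}

\paragraph{Step 3: the type $\varphi$ leaves half of the supply.}
Let $\varphi$ have holdings $r=0$ and $q=3$, and utility
\[
U_\varphi(x,y)=\min\big\{(1+2\varepsilon)x-y,\ \ \varepsilon-\varepsilon^2+\varepsilon^2(x-2y)\big\}.
\]
Consider the batch $\{\varphi,L(1+\varepsilon/2,\frac12)\}$, with trades $(x,y)$ and $(x',y')$. If $\varphi$ reported $L(1+\varepsilon^2,\frac12)$, then by~\eqref{eq:F2} it would spend exactly $\frac12$. By individual rationality it would receive at least $(1-\varepsilon^2)/2$. At the trade $((1-\varepsilon^2)/2,\frac12)$, the second term of $U_\varphi$ is the smaller one. UIC therefore implies
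\[
x-2y\ge-(1+\varepsilon^2)/2.
\]
By~\eqref{eq:F1} and individual rationality, $x-y\le y'-x'\le\varepsilon$. Thus $y\le\frac12+O(\varepsilon)$. Now~\eqref{eq:F2} gives $y'\ge\frac12-O(\varepsilon)$, and hence $x'\ge\frac12-O(\varepsilon)$.

Let $(x'',y'')$ be the trade of $L(w)$ in the batch $\{\varphi,L(w)\}$. If $y''>\frac12$, then $x''\ge1/(2w)$. Otherwise $L(w)$ and $L(1+\varepsilon/2,\frac12)$ can afford each other's trades, and adding their UIC inequalities gives $x''\ge x'$. In both cases, $x''\ge\frac12-O(\varepsilon)$.

\paragraph{Step 4: the contradiction.}
Now let $(x,y)$ be the trade of $\varphi$ in $\{\varphi,L(w)\}$. By Step~3 and~\eqref{eq:F1}, we have $x\le\frac12+O(\varepsilon)$. Every trade satisfying~\eqref{eq:flood} has $U_\varphi\ge\varepsilon-O(\varepsilon^2)$. Strategy-proofness therefore gives $(1+2\varepsilon)x-y\ge\varepsilon-O(\varepsilon^2)$. It follows that
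\[
(1+\varepsilon/4)x-y\ge\varepsilon-\tfrac74\varepsilon x-O(\varepsilon^2)\ge\varepsilon/8-O(\varepsilon^2).
\]
For small $\varepsilon$, this contradicts~\eqref{eq:nodiscount}.
\end{proof}

\section{Impossibility of Full Pareto Optimality for All Normal Types}

\begin{theorem}\label{thm:reversal}
Let $F$ be differentiable and strictly concave. There is a normal type $\mathsf B$ such that no deterministic mechanism accepting $\mathsf B$ and all schedule orders is well-formed, individually rational, feasible, UIC, and Pareto optimal. Two users suffice, and sybils are not needed.
\end{theorem}

\begin{proof}
Let $c=F^{-1}$. Fix $z\in(0,\sup F)$, and choose $w$ and $z'>z$ so that
\[
1<c(z)/z<w<p_{\mathsf A}:=c'(z)<p_{\mathsf B}:=c'(z'),
\qquad c(z')<wz.
\]
Choose $\gamma>0$ and $\mu$ with $w+\gamma<p_{\mathsf A}<\mu<p_{\mathsf B}$. We use three types, each with $r=0$.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
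\item $\mathsf A$ has utility $f_{\mathsf A}(x)-y$. Its marginal value $f_{\mathsf A}'$ is continuous and strictly decreasing, lies in $(w+\gamma,\mu)$, and equals $p_{\mathsf A}$ at $z$.
\item $\mathsf B$ has utility $x-g(y)$. Its marginal value $1/g'$ is continuous and strictly decreasing, lies in $(\mu,p_{\mathsf B}+1)$, and equals $p_{\mathsf B}$ at $c(z')$.
\item $\mathsf S$ has utility $f(x)-y$, where $f(x)=wx+2\varepsilon\sqrt x$ and $\varepsilon\downarrow0$.
\end{itemize}
All types in this proof have one common budget. We take it so large that, by individual rationality and $x<x_0$, it never binds. Among purchases with $x\le F(y)$, the unique best trades of $\mathsf A$ and $\mathsf B$ are $b_{\mathsf A}=(z,c(z))$ and $b_{\mathsf B}=(z',c(z'))$.

Let $\pi$ be the pool's final marginal price, and let $m$ be a user's marginal value of $X$ at its trade. Pareto optimality gives $\pi\ge m$ if $m>1$, and $\pi\le m$ if the user receives a positive amount.

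\paragraph{Buying against $\mathsf S$ costs at least $w$ per unit.}
Whenever $\mathsf S$ is present, $\pi>w$. An exact-input order with marginal value $w'<w$ therefore gets nothing. By UIC for this order, letting $w'\uparrow w$, every trade obtainable against $\mathsf S$ has $y\ge wx$.

\paragraph{The closing price nearly ignores $\mathsf S$.}
Fix $\theta\in\{\mathsf A,\mathsf B\}$. In the batch $\{\mathsf S,\theta\}$, let $\pi_\theta$ be the closing price and $s$ the amount received by $\mathsf S$. Since $f'(0)=\infty$, we have $s>0$ and $f'(s)=\pi_\theta\ge w+\gamma$. Thus $s\le(\varepsilon/\gamma)^2$. We show that $\pi_\theta\to p_\theta$.

Let $\widetilde{\mathsf S}$ be the schedule order $\tilde f(x)-y$ with $\tilde f(0)=0$ and $\tilde f'(x)=f'(x)e^{1-x/s}$. The function $\tilde f-f$ is uniquely maximized at $s$. Adding the UIC inequalities between $\mathsf S$ and $\widetilde{\mathsf S}$ shows that $\widetilde{\mathsf S}$ also receives $s$ against $\theta$. Since $\tilde f'(s)=f'(s)$, the batch $\{\widetilde{\mathsf S},\theta\}$ also closes at $\pi_\theta$.

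By individual rationality, $\widetilde{\mathsf S}$ never pays more than $\eta:=\sup\tilde f=O(s+\varepsilon\sqrt s)=O(\varepsilon^2)$. So every trade obtainable against it satisfies $x\le F(y+\eta)$.

Define $K(t)$ by $F'(K(t))=t$, and put $t_0=1/p_\theta$. Against $\widetilde{\mathsf S}$, an exact-input order with ask $t\in[t_0,1)$ forces $\pi\ge1/t$. It therefore spends at least $K(t)-\eta$. By the envelope formula, the order with ask $t_0$ has utility at least
\[
\int_{t_0}^1K(t)\,dt-\eta=\max_{y\ge0}\{F(y)-t_0y\}-\eta.
\]
By strict concavity, its trade tends to $b_\theta$. Type $\theta$ can imitate this order, so its utility is at least $U_\theta(b_\theta)-o(1)$. As its trade also satisfies $x\le F(y+\eta)$, that trade tends to $b_\theta$. Its marginal value there equals $\pi_\theta$, and so $\pi_\theta\to p_\theta$.

\paragraph{The contradiction.}
Let $(x_\theta,y_\theta)$ be the trade of $\theta$ against $\mathsf S$. For small $\varepsilon$ we have $x_\theta>0$. Otherwise the pool input would be at most $f(s)\to0$, contradicting $\pi_\theta>w$. The marginal value of $\theta$ thus equals $\pi_\theta$, which implies $x_{\mathsf A}\to z$ and $y_{\mathsf B}\to c(z')$.

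Since $y_{\mathsf A}\ge wx_{\mathsf A}$ and $wz>c(z')$, eventually $y_{\mathsf A}>y_{\mathsf B}$. UIC for $\mathsf A$ then gives $x_{\mathsf A}>x_{\mathsf B}$ and
\[
y_{\mathsf A}-y_{\mathsf B}\le f_{\mathsf A}(x_{\mathsf A})-f_{\mathsf A}(x_{\mathsf B})<\mu(x_{\mathsf A}-x_{\mathsf B}).
\]
UIC for $\mathsf B$ gives
\[
x_{\mathsf A}-x_{\mathsf B}\le g(y_{\mathsf A})-g(y_{\mathsf B})<(y_{\mathsf A}-y_{\mathsf B})/\mu.
\]
These inequalities are incompatible.
\end{proof}

\section{Impossibility with Three or More Assets}

Consider a pool of $k$ tokens with invariant $\Phi$, written as a function of the net inflow $z\in\R^k$ and normalized by $\Phi(0)=0$. A batch must end at a point with $\Phi(z)=0$, and any token may be burnt.

We call the pool \emph{smooth and strictly curved} if the following hold. The set $\{\Phi\ge0\}$ is convex. The function $\Phi$ is $C^2$ near $0$, and $\nabla\Phi(0)=\one$ in suitable units. The matrix $A=-\nabla^2\Phi(0)$ is positive definite on $\one^\perp$. All weighted constant-product pools have these properties.

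An exact-input order $a\to b$ with ask $v$ pays $y\ge0$ units of token $a$, receives $x\ge0$ units of token $b$, and has utility $x-vy$. It is eligible if $v\le1$.

\begin{theorem}\label{thm:three}
For a smooth and strictly curved pool with $k\ge3$, no individually rational and feasible mechanism is truthful and ensures that no eligible order with unspent budget can gain by continuing to trade with the pool. This holds for two orders with public budgets. It also holds for randomized mechanisms that are truthful in expectation and have the other properties almost surely.
\end{theorem}

The proof compares information rents with the available surplus, in the manner of Myerson and Satterthwaite~\cite{ms}. The feature specific to $k\ge3$ is that two eligible orders can be complements while jointly moving the pool.

\begin{proof}
For three distinct tokens, the vectors $e_a-e_b$, $e_b-e_c$, and $e_c-e_a$ sum to zero. Some two of them therefore have a negative inner product with respect to $A$. After a cyclic relabeling, these are $d_1=e_a-e_b$ and $d_2=e_b-e_c$. The matrix $G=(d_i^{\mathsf T}Ad_j)_{i,j\le2}$ is positive definite and has $G_{12}<0$. Hence all entries of $H=G^{-1}$ are positive.

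Take orders $a\to b$ and $b\to c$, each with budget $1$. Their asks are $1-\delta t_1$ and $1-\delta t_2$, where $t\in[0,1]^2$ and $\delta\downarrow0$. All estimates below are uniform in $t$ and in the mechanism's coins.

\paragraph{Trades are small.}
Let $u_i\ge0$ be the utilities, let $\beta\in\R^k_{\ge0}$ be the burn, and write $y=(y_1,y_2)$. Token accounting gives
\begin{align}
z&=y_1d_1+y_2d_2+(y_1-x_1)e_b+(y_2-x_2)e_c-\beta,\notag\\
\one\cdot z&=\delta\,t\cdot y-u_1-u_2-\one\cdot\beta.\label{eq:account}
\end{align}
There is $\gamma>0$ such that $\one\cdot z\ge\gamma\min\{|z|^2,|z|\}$ on $\{\Phi\ge0\}$. Near $0$ this follows from Taylor's formula and the assumption on $A$. It extends to the rest of the set by convexity.

In particular,~\eqref{eq:account} is nonnegative. So $u_i$, $\beta$, and $y_i-x_i=\delta t_iy_i-u_i$ are all $O(\delta|y|)$. Thus $z=y_1d_1+y_2d_2+O(\delta|y|)$, and $|z|$ is comparable to $|y|$. Since $\one\cdot z=O(\delta|y|)$, we obtain $|y|=O(\delta)$. Both orders therefore have unspent budget.

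\paragraph{The available surplus.}
Expanding $\Phi(z)=0$ gives $\one\cdot z=\frac12y^{\mathsf T}Gy+o(\delta^2)$. At $t=(1,1)$, equation~\eqref{eq:account} yields
\begin{equation}\label{eq:surplus}
u_1+u_2\le\delta(y_1+y_2)-\tfrac12y^{\mathsf T}Gy+o(\delta^2)
\le\delta^2\big(\tfrac12H_{11}+\tfrac12H_{22}+H_{12}\big)+o(\delta^2).
\end{equation}

\paragraph{The information rents.}
Since $\nabla\Phi(z)=\one-Az+o(\delta)$, the pool's final marginal rate for order $i$ is $1-(Gy)_i+o(\delta)$. By the efficiency requirement, this is at most $1-\delta t_i$. Hence $Gy\ge\delta t-o(\delta)$ coordinatewise. As $H$ has positive entries, $y\ge\delta Ht-o(\delta)$.

Truthfulness, individual rationality, and the envelope formula now give
\[
\mathbb E\,u_1(1,1)\ge\delta\int_0^1\mathbb E\,y_1(s,1)\,ds
\ge\delta^2\big(\tfrac12H_{11}+H_{12}\big)-o(\delta^2).
\]
Similarly, $\mathbb E\,u_2(1,1)\ge\delta^2(\frac12H_{22}+H_{12})-o(\delta^2)$. The sum of these bounds exceeds the bound in~\eqref{eq:surplus} by $\delta^2H_{12}-o(\delta^2)$. This is a contradiction for small $\delta$.
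\end{proof}

\end{document}
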